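\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title[Trace-Sperner families and one-way differences]{On the sizes of trace-Sperner families and of families with bounded one-way differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set system $\cF\subseteq 2^{[n]}$ is \emph{$(n-\ell)$-trace $k$-Sperner} if deleting any $\ell$ points of the ground set leaves no chain of length $k+1$. It has \emph{skew diameter} at most $t$ if $\min\{|A\setminus B|,|B\setminus A|\}\le t$ for all $A,B\in\cF$.

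We settle a conjecture on each of these notions. For $\ell<k$ and $n\ge 24\max\{k,\ell^2\}$, the largest $(n-\ell)$-trace $k$-Sperner families consist of $k-\ell$ middle layers, as Patk\'os conjectured. The 1987 conjecture of Frankl, F\"uredi and Pach on the largest family of skew diameter at most $t$ is false for every $t\ge2$. For $t=2$ we show that the maximum is $\binom n3+3\binom n2-3n+7$ for all $n\ge5$. The exact value for $t\ge3$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Notation}

We put $[n]:=\{1,\ldots,n\}$ and $[0]:=\emptyset$, and we abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ by $A+x$ and $A-x$. The $i$-element subsets of $[n]$ form the $i$-th \emph{layer} of $2^{[n]}$. We denote by $\Sigma(n,m)$ the sum of the $m$ largest of the numbers $\binom n0,\ldots,\binom nn$. By \emph{$m$ middle layers} we mean $m$ layers of total size $\Sigma(n,m)$.

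\begin{defn}[trace-Sperner family]
A family is \emph{$k$-Sperner} if it has no $k+1$ members $A_0\subsetneq\cdots\subsetneq A_k$. A family $\cF\subseteq2^{[n]}$ is \emph{$(n-\ell)$-trace $k$-Sperner} if $\{A\setminus L:A\in\cF\}$ is $k$-Sperner for every $\ell$-element set $L\subseteq[n]$.
\end{defn}

\begin{defn}[skew diameter]
A family $\cF$ has \emph{skew diameter at most $t$} if $|A\setminus B|\le t$ whenever $A,B\in\cF$ and $|A|\le|B|$. We write $g(n,t)$ for the largest size of such a family in $2^{[n]}$.
\end{defn}

Both notions restrict sequences of sets in which the one-way differences $A_i\setminus A_{i+1}$ are small. The first forbids certain long sequences of this kind. The second requires the whole family, listed by size, to be one.

\subsection{History}

Our starting point is the extension of Sperner's theorem due to Erd\H{o}s~\cite{E}, which we quote with its well-known equality case.

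\begin{theorem}[Erd\H{o}s]\label{erdos}
An $m$-Sperner family in $2^{[n]}$ has at most $\Sigma(n,m)$ members, with equality only for a union of $m$ middle layers.
\end{theorem}

Trace-Sperner families were introduced by Patk\'os~\cite{P1}. If $\ell<k$, then a union of $k-\ell$ consecutive layers is $(n-\ell)$-trace $k$-Sperner, since at most $k$ sizes occur after $\ell$ points are deleted. Patk\'os~\cite{P2} proposed that this cannot be improved.

\begin{conjecture}[Patk\'os]\label{conjP}
If $1\le\ell<k$ and $n\ge n_0(k,\ell)$, then every $(n-\ell)$-trace $k$-Sperner family in $2^{[n]}$ has at most $\Sigma(n,k-\ell)$ members.
\end{conjecture}

He proved the asymptotic bound $(k-\ell+o(1))\binom n{\lfloor n/2\rfloor}$ in~\cite{P2}. To our knowledge, exact results were available only for $\ell=1$. Gerbner, Patk\'os and Vizer~\cite{GPV} studied the analogous problem for other forbidden posets.

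The function $g(n,t)$ goes back to Frankl, F\"uredi and Pach~\cite{FFP}. They took all sets of size at most $t$ or at least $n-t$, together with all other sets $A$ that contain $[\,|A|-t\,]$. This gives the lower bound in the next result.

\begin{theorem}[Frankl, F\"uredi, Pach]\label{ffp}
If $t\ge1$ and $n\ge2(t+2)$, then
\[
\binom n{t+1}-\binom{2t+1}{t+1}+2\sum_{i=0}^t\binom ni\le g(n,t)<\binom n{t+1}+5(t+1)^2\binom nt.
\]
\end{theorem}

\begin{conjecture}[Frankl, F\"uredi, Pach]\label{conjFFP}
The lower bound in Theorem~\ref{ffp} equals $g(n,t)$ for all $n\ge n_0(t)$.
\end{conjecture}

They verified this for $t=1$. Nagy and Patk\'os~\cite{NP}, whose formulation we follow, gave a new proof of that case and restated the conjecture. Recently, Ge, Xu and Zhao~\cite{GXZ} solved the related problem in which both $|A\setminus B|$ and $|B\setminus A|$ are required to lie in $[t]$.

Our arguments share some features with those of Balogh, Linz and Patk\'os~\cite{BLP}, who determined the maximum size of a $t$-intersecting $k$-Sperner family when $n$ is large and $n+t$ is even. They compress the family into a narrow band, split the intervals of a cyclic order into chains, and average over all orders with the weight $\binom n{|F|}$. Neither of the two conjectures above is considered there.

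\subsection{New Results}

We prove Conjecture~\ref{conjP} with an explicit $n_0$, and we identify the extremal families.

\begin{theorem}\label{main}
Let $1\le\ell<k$ and $n\ge24\max\{k,\ell^2\}$. If $\cF\subseteq2^{[n]}$ is $(n-\ell)$-trace $k$-Sperner, then
\[
|\cF|\le\Sigma(n,k-\ell),
\]
with equality if and only if $\cF$ is a union of $k-\ell$ middle layers.
\end{theorem}

Conjecture~\ref{conjFFP} predicts that $g(n,t)=\binom n{t+1}+2\binom nt+O(n^{t-1})$. We show that the second term is wrong in every open case. We also lower its coefficient in the upper bound from quadratic to linear in $t$.

\begin{theorem}\label{skew}
For every fixed $t\ge2$,
\[
3\binom nt-O(n^{t-1})\le g(n,t)-\binom n{t+1}\le(3t+1)\binom nt+O(n^{t-1}).
\]
In particular, Conjecture~\ref{conjFFP} is false for every $t\ge2$.
\end{theorem}

\begin{theorem}\label{two}
For every $n\ge5$ we have $g(n,2)=\binom n3+3\binom n2-3n+7$.
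\end{theorem}

This exceeds the conjectured value by $\binom{n-5}2$. For $t\ge3$ we do not determine the coefficient of $\binom nt$. The remark in Subsection~\ref{constr} shows that it is larger than $3$.

\section{Proof of Theorem~\ref{main}}

\subsection{Main ideas}
Throughout this section $\cF$, $k$, $\ell$ and $n$ are as in Theorem~\ref{main}, and $m:=k-\ell$. We first remove from $\cF$ the ends of certain sequences, called ladders, so that an $m$-Sperner family $\cG$ remains. The idea of lengthening a chain at the price of one deleted point per step is from~\cite{P2}. We then compare, for each order of $[n]$, the weight of $\cG$ with that of $m$ middle layers. This is averaging with the weight used in~\cite{BLP}, applied to linear orders as in Lubell's proof~\cite{L} of Sperner's theorem. Orders that narrowly miss a removed set have a weight deficit, and there are enough of them to pay for all the removed sets.

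\subsection{Ladders}

\begin{defn}[ladder]
Let $0\le d\le\ell$. A \emph{ladder of depth $d$} consists of sets $A_0,\ldots,A_{m+d}\in\cF$ and a set $L\subseteq[n]$ with $|L|\le d$ such that
\[
A_0\setminus L\subsetneq A_1\setminus L\subsetneq\cdots\subsetneq A_{m+d}\setminus L.
\]
For each $1\le i\le m+d$ we fix a point of $(A_i\setminus A_{i-1})\setminus L$. These points are the \emph{witnesses} of the ladder.
\end{defn}

There is no ladder of depth $\ell$. Indeed, we could enlarge its set $L$ to an $\ell$-element set avoiding the $k$ witnesses, and deleting that set would leave a chain of length $k+1$. Taking $L=\emptyset$ shows in particular that $\cF$ is $k$-Sperner.

Let $\cY$ be the family of last members of ladders, let $\cZ$ be the family of first members, and put $\cG:=\cF\setminus(\cY\cup\cZ)$. A chain of length $m+1$ in $\cF$ is a ladder of depth $0$, so $\cG$ is $m$-Sperner.

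For each $T\in\cY$ we fix a ladder of maximum depth that ends at $T$. We denote its depth, its deleted set and its set of witnesses by $d(T)$, $L(T)$ and $W(T)$. Thus $|L(T)|\le d(T)\le\ell-1$ and $|W(T)|\le k-1$.

\begin{lemma}\label{extend}
Let $T\in\cY$ and $x\in T\setminus W(T)$. If $B\in\cF$ contains $T-x$ and also a point outside $T\cup L(T)$, then $B\in\cY$ and $d(B)>d(T)$.
\end{lemma}

\begin{proof}
Put $L:=L(T)\cup\{x\}$. No witness lies in $L$, so the ladder of $T$ is still strictly increasing after $L$ is deleted. The assumptions on $B$ give $T\setminus L\subsetneq B\setminus L$. Appending $B$ therefore yields a ladder of depth $d(T)+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $w(A):=\binom n{|A|}$, and let the weight of a family be the sum of the weights of its members. For a permutation $\pi$ of $[n]$, let $\cH_\pi$ consist of those members of a family $\cH$ that are initial segments of $\pi$. A set $A$ is an initial segment of a uniformly random $\pi$ with probability $1/w(A)$, so
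\begin{equation}\label{average}
\mathbb E\,w(\cH_\pi)=|\cH|.
\end{equation}
The \emph{deficit} of $\pi$ is $\delta(\pi):=\Sigma(n,m)-w(\cG_\pi)$. It is nonnegative because $\cG$ is $m$-Sperner.

Call a set \emph{central} if its size is between $n/4$ and $3n/4$, inclusive. Let $\cO$ be the family of members of $\cY\cup\cZ$ that are not central. A \emph{flag} is a triple $(T,x,y)$ with $T\in\cY$, $x\in T\setminus W(T)$ and $y\in[n]\setminus(T\cup L(T))$. Its weight is $w(T)$. We say that $\pi$ \emph{meets} this flag if $T-x$ is an initial segment of $\pi$ and the next point of $\pi$ is $y$.

\begin{lemma}\label{deficit}
For every permutation $\pi$ the following hold.
\begin{enumerate}
\item The flags met by $\pi$ have total weight at most $\ell^2\delta(\pi)$.
\item $w(\cO_\pi)\le\delta(\pi)/4$.
\end{enumerate}
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{main} using Lemma~\ref{deficit}]
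Let $D:=\mathbb E\,\delta(\pi)$. By~\eqref{average} we have $|\cG|=\Sigma(n,m)-D$, and Lemma~\ref{deficit}~(2) gives $|\cO|\le D/4$.

Let $T\in\cY$ be central, with $|T|=i$. It belongs to at least $(i-k)(n-i-\ell)$ flags, and each is met with probability $(i-1)!\,(n-i)!/n!=1/(i\,w(T))$. Since $k,\ell\le n/24$, these flags contribute at least
\[
\Bigl(1-\frac ki\Bigr)(n-i-\ell)\ge\frac56\cdot\frac{5n}{24}>\frac n6
\]
to the expected weight of the flags met by $\pi$. By Lemma~\ref{deficit}~(1), the number of central members of $\cY$ is at most $6\ell^2D/n\le D/4$.

The complements of the members of $\cF$ again form an $(n-\ell)$-trace $k$-Sperner family. Complementation reverses ladders, so it interchanges the roles of $\cY$ and $\cZ$ and leaves $D$ unchanged. Hence $\cZ$ also has at most $D/4$ central members. Altogether,
\[
|\cF|\le|\cG|+\frac{3D}4=\Sigma(n,m)-\frac D4 .
\]
If $|\cF|=\Sigma(n,m)$, then $D=0$, so $\cF=\cG$ and Theorem~\ref{erdos} applies. Conversely, $m$ middle layers are consecutive, so their union is $(n-\ell)$-trace $k$-Sperner.
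\end{proof}

\begin{proof}[Proof of Lemma~\ref{deficit}]
To prove (1), suppose that $\pi$ meets $(T,x,y)$. An initial segment of size at least $|T|$ contains $T-x$ and $y$, so by Lemma~\ref{extend} it is not in $\cG$. The smaller initial segments are proper subsets of $T$. If $m$ of them were in $\cG$, they would form a ladder of depth $0$ with $T$, and the smallest would be in $\cZ$. So $\cG_\pi$ has at most $m-1$ members, none of size $|T|$. It follows that $w(\cG_\pi)+w(T)\le\Sigma(n,m)$, that is, $w(T)\le\delta(\pi)$.

It remains to show that $\pi$ meets at most $\ell^2$ flags. Fix $0\le d\le\ell-1$. Among the flags met by $\pi$ whose set has depth $d$, choose $(T,x,y)$ with $|T|$ minimal, and let $(T',x',y')$ be any of them. Then $T-x\subseteq T'-x'$. As $d(T')=d(T)$, Lemma~\ref{extend} shows that $T'\subseteq T\cup L(T)$. In particular $y\notin T'$, which forces $T'-x'=T-x$ and $y'=y$. Moreover $x'\in L(T)\cup\{x\}$. So there are at most $\ell$ such flags for each $d$.

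To prove (2), we may assume that there is a set $A\in\cO_\pi$. If $\cG_\pi$ had $m$ members, then together with $A$ they would form a ladder of depth $0$. Both ends of this ladder lie outside $\cG$, although $A$ is its only member outside $\cG$. Hence $|\cG_\pi|\le m-1$.

Put $j:=\lfloor3n/8\rfloor$. More than $m$ layers have size at least $\binom nj$, so
\[
\delta(\pi)\ge\Sigma(n,m)-\Sigma(n,m-1)\ge\binom nj.
\]
For $i<j$ we have $\binom ni\le\frac35\binom n{i+1}$. Thus every set that is not central has weight at most $(3/5)^{n/8-1}\binom nj$. Since $\cF$ is $k$-Sperner, $|\cO_\pi|\le k\le n/24$. Finally, $\frac n{24}(3/5)^{n/8-1}\le\frac14$ because $n\ge48$.
\end{proof}

\section{Proofs of Theorems~\ref{skew} and~\ref{two}}

\subsection{Main ideas}
The lower bounds come from allowing each set to miss one point of an initial segment of $[n]$. For the upper bounds we use two steps that have loose analogues in~\cite{BLP}: we compress the family into a narrow band and split the band into chains. Here the band surrounds the chain $[0]\subset[1]\subset\cdots\subset[n]$, so one order suffices and no averaging is needed. Apart from lower order terms, all sets but one on each chain receive distinct $(t+1)$-element labels. Throughout this section $t\ge2$ is fixed.

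\subsection{Constructions}\label{constr}
Let $\cF$ consist of all sets of size at most $t$ or at least $n-t$, together with every other set $A$ that misses at most one point of $[s_A]$, where $s_A:=|A|-t+2$. A set of the latter kind has at most $t-1$ points outside $[s_A]$.

Let $A,B\in\cF$ with $|A|\le|B|$. If $|A|\le t$ or $|B|\ge n-t$, then clearly $|A\setminus B|\le t$. Otherwise $s_A\le s_B$, and
\[
|A\setminus B|\le|A\setminus[s_A]|+|[s_B]\setminus B|\le(t-1)+1.
\]
So $\cF$ has skew diameter at most $t$.

For each $3\le s\le n-2t+1$ there are $s\binom{n-s}{t-1}$ members with $s_A=s$ that miss exactly one point of $[s]$. Classifying the $(t+1)$-subsets of $[n+1]$ by their second smallest element gives $\sum_{s=0}^ns\binom{n-s}{t-1}=\binom{n+1}{t+1}$. The values of $s$ outside our range contribute $O(n^{t-1})$ to this sum. Adding layers $t$ and $n-t$, we get
\[
|\cF|\ge\binom{n+1}{t+1}+2\binom nt-O(n^{t-1})=\binom n{t+1}+3\binom nt-O(n^{t-1}).
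\]
For $t=2$ and $n\ge5$ the exact count is
\[
|\cF|=\sum_{i=3}^{n-3}\bigl(1+i(n-i)\bigr)+2\sum_{i=0}^2\binom ni=\binom n3+3\binom n2-3n+7.
\]
This proves the lower bounds in Theorems~\ref{skew} and~\ref{two}.

\medskip
{\bf Remark.} For $t\ge3$ one can do better. Put $M:=\lfloor n/t\rfloor$, and replace the layers $M+t-1\le i<n-t$ of $\cF$ as follows: take the $i$-sets that miss at most two points of $[i-t+4]$, at most one of them in $[M]$. These sets have at most $t-2$ points outside $[i-t+4]$. The estimate above, together with the restriction on $[M]$, shows that the skew diameter is still at most $t$.

Consider the members of the intermediate layers that miss the maximum allowed number of points of their segment $[s]$. Encode each by the missed points, the number $s+1$, and its points outside $[s]$ increased by one. All but $O(n^{t-1})$ of the $(t+1)$-subsets of $[n+1]$ arise in this way. Those with second element $M+1$ and third element at least $M+4$ arise twice, and there are $M\binom{n-M-2}{t-1}$ of them. So the coefficient $3$ can be replaced by $3+(1-1/t)^{t-1}-o(1)$.

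\subsection{Compression Argument}
A family $\cF$ is \emph{shifted} if $A-y+x\in\cF$ whenever $A\in\cF$, $y\in A$, $x\notin A$ and $x<y$. We use the following standard property of the shifting operation; see Frankl~\cite{F}.

\begin{fact}\label{shift}
For every $\cF\subseteq2^{[n]}$ there is a shifted family $\cF'$ with the same number of sets in each layer and with the following property. If every $i$-set of $\cF$ meets every $j$-set of $\cF$ in at least $c$ points, then the same holds in $\cF'$.
\end{fact}

Having skew diameter at most $t$ is a condition of this form, with $c=i-t$ for all $i\le j$. We may therefore assume from now on that $\cF$ is shifted and has skew diameter at most $t$. The next lemma is a version of Frankl's lattice path lemma~\cite{F}.

\begin{lemma}\label{band}
If $A,B\in\cF$ and $|A|\le|B|$, then $|A\setminus[v]|+|[v]\setminus B|\le t$ for some $0\le v\le n$. In particular, every $A\in\cF$ satisfies $|A\triangle[v]|\le t$ for some $v$.
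\end{lemma}

\begin{proof}
Suppose that the sum exceeds $t$ for all $v$. The cases $v=0$ and $v=n$ show that $A$ and $[n]\setminus B$ have at least $t+1$ elements. Let $a_0<\cdots<a_t$ be the largest elements of $A$, and let $b_0<\cdots<b_t$ be the smallest elements of $[n]\setminus B$. Taking $v=b_i-1$ gives $|A\setminus[v]|\ge t+1-i$, so $a_i\ge b_i$.

For $i=0,\ldots,t$ in turn, replace $a_i$ by $b_i$ in $A$, unless $b_i$ is already present. No step removes an earlier $b_j$. Since $\cF$ is shifted, we obtain a set $A'\in\cF$ with $|A'|=|A|$ and $b_0,\ldots,b_t\in A'\setminus B$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{skew}}
Call $A\in\cF$ \emph{clean}, with \emph{centre} $s$, if $|A\triangle[s]|=t$ and $|A\triangle[v]|>t$ for every other $0\le v\le n$. The upper bound in Theorem~\ref{skew} is the sum of the bounds in the following two lemmas.

\begin{lemma}
At most $2t\binom nt+O(n^{t-1})$ members of $\cF$ are not clean.
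\end{lemma}

\begin{proof}
The number of sets within distance $t-1$ of some $[v]$ is at most $(n+1)\sum_{j<t}\binom nj=t\binom nt+O(n^{t-1})$. By Lemma~\ref{band}, for any other member $A$ that is not clean, the minimum of $|A\triangle[v]|$ equals $t$ and is attained at two values $v<v'$. Then $R:=A\triangle[v]$ contains exactly half of the points $v+1,\ldots,v'$.

If $v'=v+2$, then $v+1\notin R$ by minimality, so $v+2\in R$. There are at most $n\binom n{t-1}=t\binom nt+O(n^{t-1})$ such pairs $(v,R)$. Otherwise $R$ has two points among $v+1,\ldots,v+2t$, which leaves $O(n^{t-1})$ pairs.
\end{proof}

\begin{lemma}
At most $\binom n{t+1}+(t+1)\binom nt$ members of $\cF$ are clean.
\end{lemma}

\begin{proof}
For a $t$-set $R$ and $0\le a\le t$, consider the chain
\[
\cC(R,a):=\{[v]\triangle R:\ 0\le v\le n,\ |R\cap[v]|=a\}.
\]
Note that $|[v]\triangle R|=v+t-2a$ on this chain. Assign a clean member $A$ with centre $s$ to $\cC(R,a)$, where $R=A\triangle[s]$ and $a=|R\cap[s]|$. From each of the $(t+1)\binom nt$ chains, discard the smallest member assigned to it. For every remaining member we have $s\ge1$ and $s\notin R$, and we label it by the $(t+1)$-set $R+s$. It suffices to show that the labels are distinct.

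Suppose that two members $A\ne B$ have the same label $T=\{x_0<\cdots<x_t\}$. Their centres are different, say $x_a$ for $A$ and $x_b$ for $B$, with $a<b$. Thus $A=[x_a]\triangle(T-x_a)$. The member discarded from the chain of $B$ is a clean set
\[
B_0=[u]\triangle(T-x_b),\qquad x_{b-1}\le u<x_b,
\]
with centre $u$. Since $B_0$ is clean,
\[
t<|B_0\triangle[x_a-1]|=t+(u-x_a+1)-2(b-a).
\]
Hence $u-2b\ge x_a-2a$, which means that $|A|\le|B_0|$.

Now put $\varphi(v):=|A\setminus[v]|+|[v]\setminus B_0|$.
\begin{itemize}
\item If $v<x_a$, then $A$ and $B_0$ agree on $[v]$, so $\varphi(v)=|A\triangle[v]|>t$.
\item If $x_a\le v\le u$, then $A\setminus[v]=T\setminus[v]$ and $[v]\setminus B_0=T\cap[v]$, so $\varphi(v)=t+1$.
\item If $v>u$, then $B_0\setminus[v]\subseteq\{x_{b+1},\ldots,x_t\}\subseteq A$, so $\varphi(v)\ge|B_0\triangle[v]|>t$.
\end{itemize}
This contradicts Lemma~\ref{band}.
\end{proof}

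\subsection{Proof of Theorem~\ref{two}}
Let $t=2$. We prove the upper bound by induction on $n$, splitting the family as Nagy and Patk\'os~\cite{NP} do for $t=1$. For $n=5$ the bound is $2^5$. Let $n\ge6$, put $p:=n-1$, and define
\[
\cG:=\{A\setminus\{n\}:A\in\cF\},\qquad \cH:=\{A\subseteq[p]:A\in\cF,\ A+n\in\cF\}.
\]
Then $|\cF|=|\cG|+|\cH|$, the family $\cG$ has skew diameter at most $2$, and $\cH$ is shifted. By the induction hypothesis it suffices to prove that $|\cH|\le\binom p2+3p-3$.

Let $\cH'$ consist of the members of $\cH$ with size between $2$ and $p-3$. Let $\cE$ be the set of pairs $e\subseteq[p]$ with $[p]\setminus e\in\cH$. At most $2p+2$ members of $\cH$ have size at most $1$ or at least $p-1$, so the next lemma completes the proof.

\begin{lemma}
$|\cH'|+|\cE|\le\binom p2+p-5$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{one}
|A\setminus B|\le1\quad\text{whenever } A\in\cH',\ B\in\cH \text{ and } |A|\le|B|.
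\end{equation}
If $|A|<|B|$, this follows by comparing $A+n$ with $B$. If $|A|=|B|$ and \eqref{one} fails, then $|A\setminus B|=2$ and $|A\cup B|\le p-1$. Choose $y\in[p]\setminus(A\cup B)$. Since $\cF$ is shifted, $A+y\in\cF$. But $|(A+y)\setminus(B+n)|=3$, a contradiction. One consequence of~\eqref{one} is that no pair of $\cE$ is contained in a member of $\cH'$.

Let $A\in\cH'$ have size $j$. As $\cH$ is shifted, $[j]\in\cH$, so by~\eqref{one} either $A=[j]$ or $A=[j]-h+q$ with $h\le j<q$. We cannot have both $h\le j-1$ and $q\ge j+2$. In that case shifting would put $[j-2]\cup\{j,j+2\}$ and $[j-1]\cup\{j+1\}$ in $\cH$, against~\eqref{one}. So $A$ is of one of two kinds, and we label it by a pair in $[p]$:
\begin{enumerate}
\item $A=[j-1]+q$ with $q\ge j$, labelled $\{j-1,q\}$;
\item $A=[j+1]-h$ with $h\le j-1$, labelled $\{h,j+2\}$.
\end{enumerate}
Members of the same kind have distinct labels. If members of different kinds shared the label $\{h,j+2\}$, they would be $[h]\cup\{j+2\}$ and $[j+1]-h$, which violate~\eqref{one}. So all labels are distinct.

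A label of the first kind lies in its own set, hence it is not in $\cE$. If there are no members of the second kind, then $|\cH'|+|\cE|\le\binom p2$ and we are done. Otherwise let $J$ be the largest size of such a member. By shifting, $[J]$ and $[J-1]\cup\{J+1\}$ are in $\cH'$. Every label $\{h,j+2\}$ with $h<j<J$ lies in one of these two sets, so it is not in $\cE$. Thus at most $J-1$ labels belong to $\cE$, and
\[
|\cH'|+|\cE|\le\binom p2+J-1.
\]
This is enough if $J\le p-4$. If $J=p-3$, then the pair $\{J,J+1\}$ is not a label, because every label has an element at most $p-4$. It is not in $\cE$ either, because it lies in a member of the second kind of size $J$. So the last bound improves by one, to $\binom p2+p-5$.
\end{proof}

\end{document}
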